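\documentclass{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\G}{{\mathcal{G}_\infty}}
\newcommand{\Li}{{\mathcal{L}_\infty}}
\newcommand{\Ai}{{\mathcal{A}_\infty}}
\newcommand{\Bi}{{\mathcal{B}_\infty}}
\newcommand{\Ger}{{\mathcal{G}}}
\newcommand{\Gc}{{\mathcal{G}^{\vee}}}
\newcommand{\Br}{{\mathcal{H}}}
\newcommand{\Nat}{{\mathcal{B}}}
\newcommand{\Tr}{{\mathcal{T}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\W}{{\mathcal{W}}}
\newcommand{\K}{{\bf k}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HC}{{\mathrm{C}^*}}
\newcommand{\HH}{{\mathrm{HH}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\End}{{\mathrm{End}}}
\newcommand{\Der}{{\mathrm{Der}}}
\newcommand{\Tw}{{\mathrm{Tw}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\GRT}{{\mathrm{GRT}_1}}
\newcommand{\Mat}{{\mathrm{Mat}}}
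\newcommand{\Id}{{\mathrm{Id}}}
\newcommand{\ev}{{\mathrm{ev}}}

\usepackage{hyperref}

\begin{document}
\title[$\G$-structure and the associator]{$\G$-structure on the Hochschild complex determines the Drinfeld associator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quasi-isomorphism class of Tamarkin's $\G$-algebra on the Hochschild complex of an associative algebra is shown to depend on the Drinfeld
associator. Any two associators are distinguished by the finite dimensional commutative algebra $\K[x_1,..,x_N]/(x_1,..,x_N)^2$, for all large
$N$. One algebra with three generators is constructed that distinguishes all associators at once. The main step is a proof that a deformation of
a natural $\G$-structure is trivial as soon as it is naturally trivial on cochains of algebras with zero multiplication.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
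This paper is about the choice that enters the construction of the homotopy Gerstenhaber structure on the Hochschild complex $\HC(A)$ of an
associative algebra $A$. The ground field $\K$ has characteristic zero. Tamarkin's $\G$-structure on $\HC(A)$ (\cite{Ta1}, \cite{Ta2}) requires a
Drinfeld associator $\Phi$. Its cohomology and its underlying $\Li$-algebra are the same for all $\Phi$. We ask whether the $\G$-algebra itself,
taken up to quasi-isomorphism, is an invariant of $A$ alone.

Earlier results point in both directions. The structure comes from a morphism of operads $t_\Phi$, and by the work of Tamarkin \cite{Ta3} and
Willwacher \cite{Wil} different associators give non-homotopic morphisms. This does not decide the question, since a quasi-isomorphism between two
structures on one particular complex need not be given by universal formulas, and need not induce the identity on cohomology. Indeed, for a
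regular commutative algebra $\HC(A)$ is formal (\cite{Ta1} for polynomials, \cite{DTT} in general), so all associators give quasi-isomorphic
$\G$-algebras. A change of the associator is then seen in the formality morphism \cite{DP}, and, for smooth varieties, in automorphisms of the
cohomology \cite{DRW}. To our knowledge no algebra was known for which two associators give $\G$-algebras that are not quasi-isomorphic.

We show that the dependence is as strong as it can be. Denote
    $$A_N:=\K[x_1,..,x_N]/(x_1,..,x_N)^2.$$
\emph{If $\Phi\neq\Phi'$, then for all large $N$ the two $\G$-structures on $\HC(A_N)$ are not quasi-isomorphic} (theorem \ref{Main}).
\emph{There is an algebra $R$ with three generators, such that the $\G$-structures on $\HC(R)$ given by different associators are pairwise not
quasi-isomorphic} (theorem \ref{One}). Both results are proved for arbitrary natural $\G$-structures (definition \ref{Natural}), so they do not
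depend on a particular way of producing such structures from associators. We do not obtain an explicit bound for $N$.

The argument goes as follows. Two natural structures differ by an automorphism $\exp(\sigma)$ of the operad $\G$. Suppose they are
quasi-isomorphic on $\HC(A_N)$. This complex is finite dimensional in every degree, and an argument with orbits of algebraic groups shows that
the infinitesimal deformation of $\HC(A_N)$ defined by $\sigma$ is trivial. The trivialization can be chosen $\GL_N$-invariant.

Invariant operations on cochains are sums of trees and of graphs with oriented cycles. Discarding the latter and letting $N$ grow, we get a
trivialization by universal formulas, but only for algebras with zero multiplication. This use of stable invariant theory goes back to Loday and
Quillen \cite{LQ} and Kontsevich \cite{Kon}. The separation of trees from cycles for derivations of free algebras is studied in \cite{Dot}.

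An associative multiplication is a solution of the Maurer-Cartan equation in the complex of an algebra with zero multiplication. We show that our
trivialization does not touch the Lie structure, and therefore can be twisted by such a solution. This gives a universal trivialization for all
algebras, which is possible only if $\sigma$ is a coboundary. Here we rely on operadic twisting, which was applied to Deligne's conjecture by
Dolgushev and Willwacher \cite{DW}, and on the computation of the operad of natural operations by Batanin and Markl \cite{BM}.

The paper is arranged in the following way. Section \ref{SectionOperads} deals with universal formulas. In subsection \ref{SubsectionNatural} we
define natural $\G$-structures and compare them by means of derivations. In subsection \ref{SubsectionTrees} we introduce the operad of trees,
and in subsection \ref{SubsectionTwisting} we prove that it detects non-trivial derivations.

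Section \ref{SectionAlgebras} deals with particular algebras. Subsection \ref{SubsectionOrbits} passes from quasi-isomorphisms to infinitesimal
deformations. Theorem \ref{Main} is proved in subsection \ref{SubsectionSquareZero}, and theorem \ref{One} in subsection \ref{SubsectionOne}.

\textbf{Notation}
    All complexes are cochain complexes over $\K$. An element of $\Hom(A^{\otimes l},A)\subset\HC(A)$ has degree $l$. Signs are chosen so that
    the Hochschild differential is $[\mu,-]$, where $\mu$ is the multiplication of $A$.

    Operads are symmetric dg operads, and $\End_X$ is the endomorphism operad of a complex $X$. If $u:\mathcal P\rightarrow\mathcal Q$ is a
    morphism of operads and $X$ is a $\mathcal Q$-algebra, $u^*X$ is the resulting $\mathcal P$-algebra. Two algebras over an operad are
    quasi-isomorphic if they are connected by a chain of quasi-isomorphisms. For a unary operation $a$ of degree $0$ and an $n$-ary operation $o$
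    we write
        $$[a,o]:=a\circ o-\sum_{i=1}^n o\circ_i a.$$

    We will use twice the fact that an inverse sequence of non-empty finite dimensional affine spaces and affine maps has a non-empty limit.

\section{$\G$-structures and natural operations}\label{SectionOperads}
\subsection{Natural $\G$-structures}\label{SubsectionNatural}$\quad$\\
This subsection recalls the operads that we need, and reduces comparison of two natural $\G$-structures to a question about one derivation.

Let $\Ger$ be the operad of Gerstenhaber algebras without unit. The product has degree $0$ and the bracket has degree $-1$. Let $\Gc$ be the
Koszul dual cooperad. Its cobar construction $\G$ is the minimal resolution of $\Ger$ (\cite{LV} chapters 7, 13). As a graded operad $\G$ is
freely generated by finite dimensional spaces $E(n)$, $n\geq2$, and $\G(2)=E(2)=\Ger(2)$. The differential $\partial$ of $\G$ is quadratic, and it
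is injective on $E(n)$ for $n\geq3$, because $\Gc$ is cogenerated by binary operations. We denote by $\Li\subset\G$ the suboperad of (shifted)
homotopy Lie algebras. It is generated by elements $\ell_n\in E(n)$ of degree $3-2n$.

Let $\Br$ be the operad of Gerstenhaber and Voronov \cite{GV}. It is generated by an associative product of degree $0$ and by the braces
$x\{y_1,..,y_m\}$ of degree $-m$, and its algebras are a special kind of $\Bi$-algebras. It acts on $\HC(A)$ by the cup product and by insertions
of cochains. The complex $\Br(n)$ is concentrated in degrees from $1-n$ to $0$. The product and the Gerstenhaber bracket identify $H^*(\Br)$ with
$\Ger$ \cite{MS}.

\begin{definition}\label{Natural}
    A \underline{natural $\G$-structure} is a morphism of operads $t:\G\rightarrow\Br$ that induces the identity of $\Ger$ on cohomology.
\end{definition}

For degree reasons every such $t$ maps $\ell_2$ to the Gerstenhaber bracket and $\ell_n$, $n\geq3$, to $0$.

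Let $\Omega=\K[s,ds]$ be the polynomial forms on the line. Two natural structures are \underline{homotopic} if they are the values at $s=0$ and
$s=1$ of a morphism $\G\rightarrow\Br\otimes\Omega$. As $\G$ is cofibrant, this is the usual homotopy relation in the model category of operads
\cite{Hin}. If $t$ and $t'$ are homotopic and $X$ is an $\Br$-algebra, then $t^*X$ and $t'^*X$ are quasi-isomorphic, since both receive a
quasi-isomorphism from $X\otimes\Omega$.

A Drinfeld associator $\Phi$ over $\K$ (always with the same normalization of the hexagon equations) gives formality of the chain operad of little
discs \cite{Ta2}. This operad is quasi-isomorphic to $\Br$ \cite{MS}, so we get a natural $\G$-structure $t_\Phi$, defined up to homotopy. The
construction is equivariant with respect to the group $\GRT(\K)$, which acts simply transitively on associators and embeds into the group of
homotopy classes of automorphisms of $\G$ (\cite{Ta3}, \cite{Wil} theorem 1.2, see also \cite{DP}). Thus
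\begin{equation}\label{Associators}
    \Phi\neq\Phi'\quad\Longrightarrow\quad t_\Phi\text{ and }t_{\Phi'}\text{ are not homotopic}.
\end{equation}
This is the only fact about associators that we use.

For a morphism $u:\G\rightarrow\mathcal Q$ we denote by $\Der(\G,\mathcal Q)$ the complex of derivations along $u$, and by $d$ its differential.
Restriction to generators identifies it with
    $$\prod_{n\geq2}\Hom_{S_n}(E(n),\mathcal Q(n)).$$
The filtration by $n$ is complete, and the differential of the associated graded complex is that of $\mathcal Q$. Therefore a morphism $\mathcal
Q\rightarrow\mathcal Q'$ that is a quasi-isomorphism in all arities $n\geq2$ induces a quasi-isomorphism $\Der(\G,\mathcal
Q)\rightarrow\Der(\G,\mathcal Q')$.

\begin{definition}\label{Trivial}
    A cocycle $\theta\in\Der(\G,\mathcal Q)$ of degree $0$ is \underline{trivial} if there are $h\in\Der(\G,\mathcal Q)$ of degree $-1$ and a
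    cocycle $a\in\mathcal Q(1)$ of degree $0$, such that
    \begin{equation}\label{Trivialization}
        \theta=dh+[a,u(-)].
    \end{equation}
\end{definition}

\begin{lemma}\label{Difference}
    Let $t$, $t'$ be natural $\G$-structures. There is a cocycle $\sigma\in\Der(\G,\G)$ of degree $0$, nilpotent on every $\G(n)$ and zero on
    $\G(2)$, such that $t\circ\exp(\sigma)$ is homotopic to $t'$. If $t\sigma$ is a coboundary in $\Der(\G,\Br)$, then $t$ and $t'$ are homotopic.
\end{lemma}
\textbf{Proof:}
    Since $\G$ is cofibrant and $t$ is a quasi-isomorphism, there is $g:\G\rightarrow\G$ with $tg$ homotopic to $t'$. It induces the identity on
    cohomology, hence on $\G(2)$. Let $g_1:E(n)\rightarrow E(n)$ be the linear part of $g$. As $\partial$ is quadratic, the endomorphism of $\G$
    generated by $g_1$ commutes with $\partial$. As $\partial$ is injective on $E(n)$ for $n\geq3$, induction on $n$ gives $g_1=\Id$.

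    So $g-\Id$ increases the number of generators in a monomial. This number is at most $n-1$ in $\G(n)$. Therefore $\sigma:=\log(g)$ is defined,
    and it has the required properties.

    Suppose $t\sigma$ is a coboundary. Since $t$ is a quasi-isomorphism, $\sigma=dh$ for some $h\in\Der(\G,\G)$. The $\Omega$-linear derivation
    $s\sigma+ds\cdot h$ of $\G\otimes\Omega$ is the coboundary of $sh$, so it commutes with the differential. It is nilpotent in every arity,
    because $\sigma$ is nilpotent and $(ds)^2=0$. Its exponential is a homotopy between $\Id$ and $g$. Hence $t$ is homotopic to $tg$, and so to
    $t'$.
$\blacksquare$

\subsection{The operad of trees}\label{SubsectionTrees}$\quad$\\
Here we describe the operations on cochains that are built from insertions and permutations of variables alone.

For a vector space $V$ denote
    $$D(V):=\bigoplus_{l\geq0}D^l(V),\qquad D^l(V):=\Hom(V^{\otimes l},V).$$
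This is the Hochschild complex of $V$ with zero multiplication. It is an $\Br$-algebra with zero differential and zero product.

\begin{definition}\label{Diagrams}
    Let $n\geq1$. Let $f_1,..,f_n$ be symbols with $k_1,..,k_n\geq0$ argument places, and let $x_1,..,x_l$ be variables. A \underline{diagram} of
    type $(k_1,..,k_n;l)$ is a bijection from $\{f_1,..,f_n,x_1,..,x_l\}$ to the set that consists of all the argument places and one more
    element, the root. Its \underline{size} is $k_1+...+k_n$. Draw an arrow from $f_i$ to $f_j$ if $f_i$ is sent to a place of $f_j$. The diagram
    is a \underline{tree} if these arrows form no oriented cycle. Otherwise it is \underline{wheeled}.
\end{definition}

Diagrams exist only if
\begin{equation}\label{Weight}
    l-1=(k_1-1)+...+(k_n-1).
\end{equation}
A tree is the same as an expression like $f_1(x_2,f_2(x_3,x_1))$, in which every symbol and every variable appears once. So it defines a map
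$D^{k_1}(V)\otimes...\otimes D^{k_n}(V)\rightarrow D^l(V)$. If $V$ is infinite dimensional, the maps defined by different trees are linearly
independent.

Let $\Tr(n)$ be the product, over all $k_1,..,k_n$, of the spaces spanned by trees of type $(k_1,..,k_n;l)$, and let $\Tr(0):=0$. For infinite
dimensional $V$ these spaces form a suboperad $\Tr\subset\End_{D(V)}$. It has zero differential, and by equation (\ref{Weight}) $\Tr(n)$ is
concentrated in degree $1-n$. The action of $\Br$ on $D(V)$ is given by a morphism
    $$\pi:\Br\rightarrow\Tr,$$
which sends the product to $0$.

The size of a composition of two diagrams is not less than the size of either of them. So the components of size $\geq N$ form an ideal in $\Tr$.
We denote the quotient by $\Tr_N$. It is finite dimensional in every arity and zero in arities greater than $N$, and $\Tr$ is the inverse limit of
the operads $\Tr_N$.

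The next lemma will allow us to drop the second summand in equation (\ref{Trivialization}).

\begin{lemma}\label{Unary}
    Let $a\in\Tr(1)$ be a derivation of the Gerstenhaber bracket. Then $[a,o]=0$ for all $o\in\Tr$.
\end{lemma}
\textbf{Proof:}
    On cochains of degree $k$ the operation $a$ has the form
        $$(af)(x_1,..,x_k)=\sum_{w\in S_k}a_k(w)f(x_{w(1)},..,x_{w(k)}),\qquad a_k(w)\in\K.$$
    Up to signs the bracket of $f$ and $g$ is the sum of $f\{g\}$ and $g\{f\}$, where $f\{g\}=\sum_i\pm f\circ_ig$. Keeping in the Leibniz rule
    only the trees with $f$ at the root, we get
    \begin{equation}\label{PreLie}
        a(f\{g\})=(af)\{g\}+f\{ag\}.
    \end{equation}

    Let $f$ have degree $k\geq2$ and $g$ degree $2$. The trees in which $g$ occupies the $i$-th place of $f$ are
        $$T_i(v):=f(x_{v(1)},..,g(x_{v(i)},x_{v(i+1)}),..,x_{v(k+1)}),\qquad v\in S_{k+1}.$$
    On the left hand side of equation (\ref{PreLie}) the tree $T_i(v)$ has coefficient $\pm a_{k+1}(v)$. In every tree on the right hand side the
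    arguments of $g$ are two consecutive variables. So if $a_{k+1}(v)\neq0$, then $|v(i+1)-v(i)|=1$ for all $i$, i.e.\ $v$ is either increasing or
    decreasing.

    Now let $w\in S_k$, $w\neq1$. Let $v\in S_{k+1}$ be obtained from the sequence $w(1),..,w(k)$ by adding $1$ to all entries greater than
    $w(1)$, and replacing the entry $w(1)$ with the pair $w(1),w(1)+1$. The coefficient of $T_1(v)$ is $\pm a_k(w)$ in $(af)\{g\}$, and $0$ in
    $f\{ag\}$. Hence $a_{k+1}(v)=\pm a_k(w)$. But $v\neq1$ and $v(1)<v(2)$, so $a_{k+1}(v)=0$, and therefore $a_k(w)=0$.

    Thus in every degree $k\geq0$ the operation $a$ is multiplication by a scalar $c_k$. Equation (\ref{PreLie}) now reads $c_{k+m-1}=c_k+c_m$ for
    $k\geq1$, $m\geq0$. Hence $c_k=(k-1)c_2$, and the lemma follows from equation (\ref{Weight}).
$\blacksquare$

\subsection{Twisting by a multiplication}\label{SubsectionTwisting}$\quad$\\
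The aim of this subsection is to show that $\pi$, although it kills the product, detects the derivations from lemma \ref{Difference}. We start
with the two known results that we need.

The first is the construction of twisting (\cite{Wil}, \cite{DW}). Let $\mathcal Q$ be an operad with a morphism $\Li\rightarrow\mathcal Q$. There
is an operad $\Tw\,\mathcal Q$ with
    $$\Tw\,\mathcal Q(n)=\prod_{r\geq0}\mathcal Q(r+n)^{S_r},$$
where degrees in the $r$-th factor are raised by $2r$. Its compositions and differential are given by universal formulas in terms of the
compositions and differential of $\mathcal Q$ and the images of the $\ell_n$. The following properties are proved in \cite{DW}.
\begin{itemize}
\item[1.] $\Tw$ is a functor on operads under $\Li$, acting on morphisms factor by factor. Projection to the factor $r=0$ is a natural morphism of
    operads $\eta:\Tw\,\mathcal Q\rightarrow\mathcal Q$.
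\item[2.] Let $X$ be a complete filtered $\mathcal Q$-algebra, and let $\alpha\in X^2$ be a solution of the Maurer-Cartan equation of positive
    filtration degree. Then $X$, with the differential twisted by $\alpha$, is a $\Tw\,\mathcal Q$-algebra. An element of the $r$-th factor acts
    by substituting $\alpha$ for its first $r$ arguments and dividing by $r!$.
\item[3.] $\Tw$ preserves quasi-isomorphisms, and $\eta:\Tw\,\G\rightarrow\G$ is a quasi-isomorphism.
\end{itemize}
We consider $\Br$ and $\Tr$ as operads under $\Li$ by means of the Gerstenhaber bracket. Every natural $\G$-structure is then a quasi-isomorphism
under $\Li$, so property 3 gives $H^*(\Tw\,\Br)\cong\Ger$.

The second result concerns the operad $\Nat$ of natural operations on Hochschild complexes of unital associative algebras. A natural map
$\mathrm C^{k_1}(A)\otimes...\otimes\mathrm C^{k_n}(A)\rightarrow\mathrm C^l(A)$ is a linear combination of maps that are composed of insertions,
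permutations of variables, and the multiplication, the identity map and the unit of $A$. An element of degree $j$ in $\Nat(n)$ is an arbitrary
family of natural maps, one for each $(k_1,..,k_n)$, with $l=k_1+...+k_n+j$. The differential is induced by the Hochschild differential. The main
theorem of \cite{BM} states that $\Nat$ has the homotopy type of the operad of singular chains on little discs. In particular, in arities $n\geq1$
there is an isomorphism of operads
\begin{equation}\label{BataninMarkl}
    H^*(\Nat)\cong\Ger.
\end{equation}
(The theorem is proved over $\Z$. The integral complex $\Nat(n)$ is dual to a complex of free abelian groups and has finitely generated
cohomology, so the statement over $\K$ follows by universal coefficients.)

Let $A$ be an associative algebra with multiplication $\mu$. As a graded space $\HC(A)$ is the $\Tr$-algebra $D(A)$. The element $\mu$ solves the
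Maurer-Cartan equation in $D(A)$, and the twisted differential is the Hochschild differential. So $\Tw\,\Tr$ acts on $\HC(A)$. There is no problem
of convergence: the $r$-th factor of $\Tw\,\Tr(n)$ is concentrated in degree $r+1-n$, so we can apply property 2 to $\hbar\mu$, with $\hbar$ a
formal parameter, and then put $\hbar=1$. The action is by natural operations, and we obtain a morphism
    $$\ev:\Tw\,\Tr\rightarrow\Nat.$$

\begin{lemma}\label{Evaluation}
    The morphism $\varphi:=\ev\circ\Tw(\pi):\Tw\,\Br\rightarrow\Nat$ is a quasi-isomorphism in all arities $n\geq1$.
\end{lemma}
\textbf{Proof:}
    In positive arities both cohomology operads are isomorphic to $\Ger$. This operad is finite dimensional in every arity, and is generated by
    $\Ger(2)$, which has dimension $1$ in each of the degrees $0$ and $-1$. So it is enough to find two cocycles in $\Tw\,\Br(2)$, of degrees $0$
    and $-1$, whose images are not coboundaries.

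    In degree $-1$ we take the bracket. Its image is the Gerstenhaber bracket.

    In degree $0$ we use deformation of a $\Bi$-algebra by a solution $\alpha$ of the Maurer-Cartan equation (\cite{GV}, \cite{Bor} lemma 1). For
    an $\Br$-algebra it gives an $\Ai$-structure with the twisted differential and with the binary operation
        $$z(x,y)=x\cdot y\pm\alpha\{x,y\}.$$
    In particular $z$ is a chain map for the twisted differential. This holds in every $\Br$-algebra with a solution $\alpha$, including the free
    ones, so $z$ is a cocycle in $\Tw\,\Br(2)$. Since $\pi$ kills the product, $\varphi(z)$ is the operation $\pm\mu\{x,y\}$, i.e.\ the cup
    product.

    Both the cup product and the bracket are non-zero on $\HH^*(\K[x])$, hence they are not coboundaries in $\Nat(2)$.
$\blacksquare$

\begin{proposition}\label{Detection}
    Let $t$ be a natural $\G$-structure, and let $\theta\in\Der(\G,\Br)$ be a cocycle of degree $0$ with $\theta(\ell_2)=0$. If the image of
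    $\theta$ in $\Der(\G,\Tr_N)$ is trivial for infinitely many $N$, then $\theta$ is a coboundary.
\end{proposition}
\textbf{Proof:}
    For each $N$ the solutions $(h,a)$ of equation (\ref{Trivialization}) in $\Tr_N$ form a finite dimensional affine space. These spaces make up
    an inverse sequence, so all of them are non-empty, and so is their limit. Thus in $\Der(\G,\Tr)$ we have
        $$\pi\theta=dh+[a,\pi t(-)].$$
    Evaluate this on $\ell_2$. The left hand side is $0$. Also $(dh)(\ell_2)=0$, because $\partial\ell_2=0$ and $\Tr$ has zero differential. So
    $a$ is a derivation of the bracket, and by lemma \ref{Unary}
    \begin{equation}\label{Exact}
        \pi\theta=dh.
    \end{equation}

    Both $\theta$ and $h$ vanish on $\Li$. Indeed, for $n\geq3$ the element $\theta(\ell_n)\in\Br(n)$ has degree $3-2n<1-n$, and for $n\geq2$ the
    element $h(\ell_n)\in\Tr(n)$ has degree $2-2n<1-n$.

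    Let $\gamma$ be a derivation along some $u:\G\rightarrow\mathcal Q$, that vanishes on $\Li$. Applying $\gamma$ factor by factor we get a
    derivation $\Tw(\gamma):\Tw\,\G\rightarrow\Tw\,\mathcal Q$ along $\Tw(u)$. The terms that twisting adds to the differential are compositions
    with the $\ell_n$, and $\gamma$ commutes with them in the graded sense. Therefore $d\,\Tw(\gamma)=\Tw(d\gamma)$.

    The morphism $\eta:\Tw\,\G\rightarrow\G$ is a surjective quasi-isomorphism and $\G$ is cofibrant, so $\eta$ has a section $\iota$. Define a
    cocycle
        $$\Theta:=\Tw(\theta)\circ\iota\in\Der(\G,\Tw\,\Br).$$
    From equation (\ref{Exact}) we get
        $$\varphi\circ\Theta=\ev\circ\Tw(\pi\theta)\circ\iota=d(\ev\circ\Tw(h)\circ\iota).$$
    By lemma \ref{Evaluation} $\varphi$ induces a quasi-isomorphism of the complexes of derivations, so $\Theta$ is a coboundary. Hence so is
    $\eta\circ\Theta=\theta\circ\eta\circ\iota=\theta$.
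$\blacksquare$

\section{Algebras that distinguish associators}\label{SectionAlgebras}
\subsection{Quasi-isomorphisms and infinitesimal deformations}\label{SubsectionOrbits}$\quad$\\
We have no control over the map that a quasi-isomorphism between two $\G$-structures induces on cohomology. In this subsection we show that for
complexes of finite type no such control is needed.

Recall (\cite{LV} chapter 10) that a $\G$-structure $\rho:\G\rightarrow\End_X$ on a complex $X$ is the same as a codifferential on the cofree
conilpotent coalgebra
    $$\Gc(X)=\bigoplus_{n\geq1}\Gc(n)\otimes_{S_n}X^{\otimes n},$$
whose unary component is the differential of $X$. The other components are the values of $\rho$ on the generators of $\G$. Morphisms of these dg
coalgebras are called $\infty$-morphisms. Two $\G$-algebras are quasi-isomorphic if and only if there is an $\infty$-quasi-isomorphism between
them. Every $\G$-algebra is $\infty$-isomorphic to the product of a minimal one and an acyclic complex with zero operations (\cite{LV} sections
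10.4, 11.4). An $\infty$-quasi-isomorphism of minimal algebras is invertible. It follows that two quasi-isomorphic structures on the same complex
$X$ have codifferentials that are conjugate by an automorphism of the graded coalgebra $\Gc(X)$.

\begin{lemma}\label{Orbits}
    Let $X$ be a non-negatively graded complex, finite dimensional in every degree, with a $\G$-structure $\rho$. Let $\sigma\in\Der(\G,\G)$ be a
    cocycle of degree $0$, nilpotent on every $\G(n)$. If $\exp(\sigma)^*X$ is quasi-isomorphic to $X$, then the cocycle
    $\rho\sigma\in\Der(\G,\End_X)$ is trivial.
\end{lemma}
\textbf{Proof:}
    Let $Q_s$ be the codifferential on $\Gc(X)$ that corresponds to $\rho\circ\exp(s\sigma)$, and let $\dot Q$ be its derivative at $s=0$. The
    functor $\exp(\sigma)^*$ preserves quasi-isomorphisms, so $\exp(m\sigma)^*X$ is quasi-isomorphic to $X$ for all integers $m\geq0$. Therefore
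    all $Q_m$ are conjugate to $Q_0$.

    Let $F_j\subset\Gc(X)$ be the span of the elements of arity $\leq j$ and degree $\leq j$. It is finite dimensional, and it is preserved by all
    automorphisms of the graded coalgebra. So these automorphisms form an affine group scheme $\Gamma$, which is the inverse limit of its images
    $\Gamma_j\subset\GL(F_j)$. The inverse limit of the Lie algebras of the $\Gamma_j$ is the Lie algebra of $\Gamma$, and consists of
    coderivations of degree $0$.

    Fix $j$, and extend scalars to the algebraic closure of $\K$. The algebraic group $\Gamma_{j+1}$ acts on $\Hom(F_j,F_{j+1})$ by conjugation,
    and $s\mapsto Q_s|_{F_j}$ is a polynomial map from the line to this space. The orbit of $Q_0|_{F_j}$ is locally closed. Its preimage in the
    line is locally closed and contains all $m\geq0$, hence it is an open neighborhood of $0$. So $\dot Q|_{F_j}$ is tangent to the orbit. In
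    characteristic zero this means that the equation
        $$\dot Q|_{F_j}=[\xi,Q_0]|_{F_j}$$
    has a solution $\xi$ in the Lie algebra of $\Gamma_{j+1}$. The equation is linear, so it has a solution over $\K$.

    For varying $j$ the solutions form an inverse sequence of non-empty finite dimensional affine spaces. Hence there is a coderivation $\xi$ of
    degree $0$ with $\dot Q=[\xi,Q_0]$. Let $a$ be the unary component of $\xi$. The components of higher arity define, up to sign, a derivation
    $h\in\Der(\G,\End_X)$ of degree $-1$. In arity $1$ the equation $\dot Q=[\xi,Q_0]$ says that $a$ is a cocycle, and in higher arities it says
    that $\rho\sigma=dh+[a,\rho(-)]$ on the generators of $\G$.
$\blacksquare$

\subsection{Algebras with square zero radical}\label{SubsectionSquareZero}$\quad$\\
Now we combine lemma \ref{Orbits} with proposition \ref{Detection}. The link between them is the action of the general linear group on
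$A_N=\K\oplus V$, where $V=\K^N$ and $V\cdot V=0$.

\begin{theorem}\label{Main}
    Let $t$, $t'$ be natural $\G$-structures that are not homotopic. Then for all sufficiently large $N$ the $\G$-algebras $t^*\HC(A_N)$ and
    $t'^*\HC(A_N)$ are not quasi-isomorphic. In particular this holds for $t_\Phi$ and $t_{\Phi'}$, where $\Phi\neq\Phi'$ are Drinfeld
    associators.
\end{theorem}
\textbf{Proof:}
    Choose $\sigma$ as in lemma \ref{Difference}, and let $\theta:=t\sigma$. Then $\theta(\ell_2)=0$, and $\theta$ is not a coboundary. By
    proposition \ref{Detection} the image of $\theta$ in $\Der(\G,\Tr_N)$ is trivial for only finitely many $N$. So we fix an $N$ such that
    $t^*\HC(A_N)$ and $t'^*\HC(A_N)$ are quasi-isomorphic, and show that this image is trivial.

    We first find a $\GL(V)$-invariant trivialization on the Hochschild complex. Next we restrict it to cochains with values in $V$ and write it
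    in terms of diagrams. Finally we discard the wheeled diagrams.

    \textbf{1. An invariant trivialization:} Let $X\subset\HC(A_N)$ be the complex of normalized cochains. It is an $\Br$-subalgebra, and the
    inclusion is a quasi-isomorphism. As a graded space
        $$X=D\oplus U,\qquad D^l=\Hom(V^{\otimes l},V),\quad U^l=\Hom(V^{\otimes l},\K).$$
    Let $\kappa:\Br\rightarrow\End_X$ be the action. Since $t'$ is homotopic to $t\circ\exp(\sigma)$, the algebras $t^*X$ and
    $\exp(\sigma)^*t^*X$ are quasi-isomorphic. By lemma \ref{Orbits} there are $h$ and $a$ such that
    \begin{equation}\label{OnX}
        \kappa\theta=dh+[a,\kappa t(-)].
    \end{equation}

    The group $\GL(V)$ acts on $X$ by automorphisms of the $\Br$-algebra. In every arity and degree $\End_X$ is a product of finite dimensional
    rational representations $\Hom(X^{k_1}\otimes...\otimes X^{k_n},X^l)$. The projection to invariants, applied in each factor, commutes with the
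    differential, with permutations of arguments, and with compositions with invariant operations. Applying it to equation (\ref{OnX}), we can
    assume that $a$ and all values of $h$ are invariant.

    \textbf{2. Restriction to $D$:} Since $V\cdot V=0$, the differential and the cup product vanish on $D$, and $D$ is the $\Br$-algebra $D(V)$
    of subsection \ref{SubsectionTrees}. For $n\geq1$ let $\M(n)$ be the complex of invariant maps $D^{\otimes n}\rightarrow X$. Its differential
    is composition with the Hochschild differential $\delta$ of $X$.

    For $m\in\M$ and $o\in\Br$ we have the compositions $m\circ_io$ and $o\circ_im$ in $\M$, where $o$ acts on $D$ in the first case and on $X$
    in the second. Evaluated on a generator of $\G$, equation (\ref{OnX}) involves only differentials and compositions of this kind. Restricting
    all arguments to $D$, we can therefore read it as an equation in $\M$.

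    \textbf{3. Description of invariants:} By classical invariant theory \cite{Wey}, invariants of $\GL(V)$ in $V^{\otimes
    p}\otimes(V^*)^{\otimes q}$ exist only if $p=q$. They are spanned by the $p!$ complete contractions, which are linearly independent if $p\leq
    N$.

    For $\Hom(D^{k_1}\otimes...\otimes D^{k_n},D^l)$ we have $p=k_1+...+k_n+1$ and $q=n+l$, and complete contractions are exactly the diagrams of
    definition \ref{Diagrams}. Trees act as before, and an oriented cycle acts as a trace. Thus if $k_1+...+k_n<N$, the diagrams of type
    $(k_1,..,k_n;l)$ form a basis of the invariants.

    For $\Hom(D^{k_1}\otimes...\otimes D^{k_n},U^l)$ the invariants are spanned by similar diagrams without the root. In such a diagram every
    $f_i$ is sent to a place of some $f_j$. Since $n\geq1$, there is an oriented cycle, i.e.\ all these diagrams are wheeled.

    Let $\W(n)\subset\M(n)$ consist of the maps all of whose components with $k_1+...+k_n<N$ are linear combinations of wheeled diagrams. Taking
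    coefficients of the trees gives an $S_n$-equivariant isomorphism of graded spaces
    \begin{equation}\label{Quotient}
        \M(n)/\W(n)\cong\Tr_N(n).
    \end{equation}

    \textbf{4. Passing to the quotient:} We claim that $\W$ is preserved by the differential and by compositions with $\Br$. These operations do
    not decrease the size, so it is enough to check that they take a wheeled diagram $m$ to a combination of wheeled diagrams. It is also enough
    to consider the generators of $\Br$.

    Inserting the product into $m$ gives $0$. Inserting a brace into $m$ replaces one symbol $f_i$ with a sum of trees, and an oriented cycle
    through $f_i$ becomes an oriented cycle through each of these trees. Inserting $m$ into a brace gives either $0$, or a sum of diagrams in
    which new symbols are attached to the root or in place of the variables of $m$. This does not affect the cycles of $m$.

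    It remains to consider $\delta\circ m$ and the products of $m$ with a new argument $f\in D$. If $m$ has values in $D$, they vanish. If $m$ has
    values in $U$, they are combinations of diagrams that consist of $m$ and, separately from it, one variable or the symbol $f$ sent to the root.
    Again the cycles of $m$ persist. This proves the claim.

    For a tree, compositions with braces are those of the operad $\Tr$, while compositions with the product and with $\delta$ vanish. So under the
    isomorphism (\ref{Quotient}) the differential of $\M/\W$ is zero, and $\Br$ acts through $\pi$. Moreover, the restriction of $\kappa(o)$ to $D$
    corresponds to the image of $\pi(o)$, for all $o\in\Br$. Hence the image of equation (\ref{OnX}) in $\M/\W$ says that the image of $\theta$ in
    $\Der(\G,\Tr_N)$ is trivial.

    The statement about associators follows from (\ref{Associators}).
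$\blacksquare$

\subsection{One algebra for all associators}\label{SubsectionOne}$\quad$\\
In theorem \ref{Main} the algebra depends on the pair of structures. To remove this dependence we put all the $A_N$, up to Morita equivalence,
into one finitely generated algebra.

Let $p_N$ be the $N$-th prime number, so $p_N>N$. We denote matrix units by $e_{ij}$. Let $R$ be the unital subalgebra of
    $$\prod_{N\geq1}\Mat_{p_N}(A_N),$$
generated by three elements $e$, $u$, $v$. The $N$-th component of $e$ is $e_{11}$, that of $u$ is the matrix of a cyclic permutation of order
$p_N$, and that of $v$ is the diagonal matrix with entries $x_1,..,x_N,0,..,0$.

\begin{lemma}\label{Factors}
    For every $N$ there is a decomposition $R=\Mat_{p_N}(A_N)\times R_N$. The unit $\varepsilon_N$ of the first factor is fixed by every
    automorphism of the center of $R$ as a $\K$-algebra.
\end{lemma}
\textbf{Proof:}
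    The $M$-th component of $eu^{p_N}e$ is $e_{11}$ if $p_M$ divides $p_N$, i.e.\ if $M=N$, and is $0$ otherwise. Multiplying this element on both
    sides by powers of $u$, we get all matrix units of the $N$-th factor. Multiplying these by $v$, we get all of $\Mat_{p_N}(A_N)$. So
    $\varepsilon_N$ is a central idempotent of $R$, which gives the decomposition.

    Let $Z$ be the center of $R$. Then $\varepsilon_NZ\cong A_N$ is a local algebra. A non-zero idempotent $z\in Z$ has a non-zero component, so
    $\varepsilon_Nz=\varepsilon_N$ for some $N$. Hence the $\varepsilon_N$ are exactly the primitive idempotents of $Z$. An automorphism of $Z$
    permutes them, and fixes each one because $\dim\varepsilon_NZ=N+1$.
$\blacksquare$

\begin{theorem}\label{One}
    Two natural $\G$-structures $t$, $t'$ are homotopic if and only if the $\G$-algebras $t^*\HC(R)$ and $t'^*\HC(R)$ are quasi-isomorphic. In
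    particular a Drinfeld associator $\Phi$ is determined by the quasi-isomorphism class of $t_\Phi^*\HC(R)$.
\end{theorem}
\textbf{Proof:}
    We have seen in subsection \ref{SubsectionNatural} that homotopic structures give quasi-isomorphic algebras.

    For the converse fix $N$. The Morita quasi-isomorphism $\HC(A_N)\rightarrow\HC(\Mat_{p_N}(A_N))$ (\cite{Lod} section 1.5) sends a cochain $f$
    to
        $$(m_1\otimes a_1,..,m_l\otimes a_l)\mapsto m_1\cdots m_l\otimes f(a_1,..,a_l),\qquad m_i\in\Mat_{p_N}(\K),\quad a_i\in A_N.$$
    It commutes with insertions and with the cup product. The same is true for extension by zero of cochains from the factors of a direct product.
    So lemma \ref{Factors} gives a quasi-isomorphism of $\Br$-algebras
        $$\HC(A_N)\times\HC(R_N)\rightarrow\HC(R),$$
    that identifies $\HH^*(A_N)$ with $\varepsilon_N\HH^*(R)$. Our operads $\G$ and $\Br$ have no constants, so both the inclusion of the first
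    factor and the projection to it are morphisms of algebras.

    Suppose there is an $\infty$-quasi-isomorphism $t^*\HC(R)\rightarrow t'^*\HC(R)$. It induces an automorphism of the graded algebra $\HH^*(R)$.
    Since $\HH^0(R)$ is the center of $R$, this automorphism fixes $\varepsilon_N$ by lemma \ref{Factors}, and therefore maps
    $\varepsilon_N\HH^*(R)$ isomorphically onto itself. So the composition of $\infty$-morphisms
        $$t^*\HC(A_N)\rightarrow t^*\HC(R)\rightarrow t'^*\HC(R)\rightarrow t'^*\HC(A_N)$$
    is an $\infty$-quasi-isomorphism. This holds for all $N$, and by theorem \ref{Main} $t$ and $t'$ are homotopic. The last statement follows
    from (\ref{Associators}).
$\blacksquare$

In terms of the action of $\GRT(\K)$ on quasi-isomorphism classes of $\G$-algebras, theorem \ref{One} says that the class of the Hochschild
complex of $R$ has trivial stabilizer. By theorem \ref{Main} every non-trivial element of $\GRT(\K)$ already moves the class of the Hochschild
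complex of a finite dimensional commutative algebra.

\begin{thebibliography}{DRW}
\bibitem[BM]{BM} M.~Batanin, M.~Markl. \emph{Crossed interval groups and operations on the Hochschild cohomology.} J. Noncommut. Geom. 8 (2014).
\bibitem[Bor]{Bor} D.~V.~Borisov. \emph{$\G$-structure on deformation complex of a morphism.} arXiv preprint (2005).
\bibitem[DP]{DP} V.~Dolgushev, B.~Paljug. \emph{Tamarkin's construction is equivariant with respect to the action of the
    Grothendieck-Teichmueller group.} J. Homotopy Relat. Struct. 11 (2016).
\bibitem[DRW]{DRW} V.~Dolgushev, C.~Rogers, T.~Willwacher. \emph{Kontsevich's graph complex, GRT, and the deformation complex of the sheaf of
    polyvector fields.} Ann. of Math. 182 (2015).
\bibitem[DTT]{DTT} V.~Dolgushev, D.~Tamarkin, B.~Tsygan. \emph{The homotopy Gerstenhaber algebra of Hochschild cochains of a regular algebra is
    formal.} J. Noncommut. Geom. 1 (2007).
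\bibitem[DW]{DW} V.~Dolgushev, T.~Willwacher. \emph{Operadic twisting -- with an application to Deligne's conjecture.} J. Pure Appl. Algebra 219
    (2015).
\bibitem[Dot]{Dot} V.~Dotsenko. \emph{Stable homology of Lie algebras of derivations and homotopy invariants of wheeled operads.} arXiv preprint
    (2023).
\bibitem[GV]{GV} M.~Gerstenhaber, A.~Voronov. \emph{Homotopy G-algebras and moduli space operad.} Internat. Math. Res. Notices (1995).
\bibitem[Hin]{Hin} V.~Hinich. \emph{Homological algebra of homotopy algebras.} Comm. Algebra 25 (1997).
\bibitem[Kon]{Kon} M.~Kontsevich. \emph{Formal (non)commutative symplectic geometry.} The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser
    (1993).
\bibitem[Lod]{Lod} J.-L.~Loday. \emph{Cyclic homology.} Grundlehren Math. Wiss. 301, Springer (1992).
\bibitem[LQ]{LQ} J.-L.~Loday, D.~Quillen. \emph{Cyclic homology and the Lie algebra homology of matrices.} Comment. Math. Helv. 59 (1984).
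\bibitem[LV]{LV} J.-L.~Loday, B.~Vallette. \emph{Algebraic operads.} Grundlehren Math. Wiss. 346, Springer (2012).
\bibitem[MS]{MS} J.~McClure, J.~Smith. \emph{A solution of Deligne's Hochschild cohomology conjecture.} Contemp. Math. 293 (2002).
\bibitem[Ta1]{Ta1} D.~Tamarkin. \emph{Another proof of M.~Kontsevich formality theorem.} arXiv:math/9803025.
\bibitem[Ta2]{Ta2} D.~Tamarkin. \emph{Formality of chain operad of little discs.} Lett. Math. Phys. 66 (2003).
\bibitem[Ta3]{Ta3} D.~Tamarkin. \emph{Action of the Grothendieck-Teichmueller group on the operad of Gerstenhaber algebras.} arXiv:math/0202039.
\bibitem[Wey]{Wey} H.~Weyl. \emph{The classical groups. Their invariants and representations.} Princeton University Press (1939).
\bibitem[Wil]{Wil} T.~Willwacher. \emph{M.~Kontsevich's graph complex and the Grothendieck-Teichm\"uller Lie algebra.} Invent. Math. 200 (2015).
\end{thebibliography}

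\end{document}
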